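\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{mathtools,amssymb,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\R^d}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\sT}{\mathsf T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\gv}{\nabla_v}
\newcommand{\gx}{\nabla_x}
\newcommand{\DS}{\Delta_{\mathbb S}}
\newcommand{\1}{\mathds 1}
\newcommand{\jb}[1]{\langle #1\rangle}
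\newcommand{\step}[1]{\medskip\noindent\textbf{\# #1.}}
\let\eps\varepsilon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\title[A sharp threshold for steady states of kinetic Fokker-Planck equations]{A sharp regularity threshold for the existence of steady states in non-factorized kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which potentials produce a steady state in a kinetic Fokker-Planck equation with a non-Gaussian local equilibrium, and which shapes this state can have. The answer depends on H\"older regularity, and the threshold is $4/7$. If $s>4/7$, every perturbation of a standard confining potential that is bounded in $C^s$ has a unique steady state, which attracts all solutions. If $s<4/7$ and $d\ge2$, then for every non-Maxwellian radial local equilibrium with polynomially controlled logarithm and a tail lighter than $|v|^{-d-1}$, perturbations that are arbitrarily small in $C^s$ can destroy the steady state. They can also bring its spatial density arbitrarily close to any prescribed probability measure. The proofs rest on a velocity averaging lemma for rough forces and on a homogenization result that saturates it.
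\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the kinetic Fokker-Planck equation
\begin{equation}\label{eq:KFP}
\partial_tf=\cL_Vf:=-v\cdot\gx f+\nabla V\cdot\gv f+\gv\cdot\Big(\M\,\gv\frac f\M\Big),\qquad (x,v)\in\Rd\times\Rd,
\end{equation}
with a potential $V=V(x)$ and a local equilibrium $\M=e^{-W(v)}$ of mass one. The dual operator is
\[
\cL_V^*=\sT_V+\sL^*,\qquad \sT_V=v\cdot\gx-\nabla V\cdot\gv,\qquad \sL^*=\Delta_v-\nabla W\cdot\gv .
\]
A \emph{steady state} is a probability density $G$ with $\cL_VG=0$. There is at most one (Appendix~\ref{sec:app}), and we call it $G_V$ when it exists. Its spatial density is $\rho_G=\int G\,dv$. We write $\jb{\cdot}=\sqrt{1+|\cdot|^2}$.

If $\M$ is a \emph{Maxwellian}, that is, $W=|v|^2/2T+\mathrm{const}$, then $G_V$ is proportional to $e^{-V/T}\M$. Only the size of $V$ matters. A bounded perturbation changes $G_V$ by a bounded factor, which is the observation behind the Holley-Stroock principle \cite{HS}. For other local equilibria no formula is available. Cao \cite{Cao} and Bouin and Ziviani \cite{BZ} constructed $G_V$ by Harris's theorem for $V=\jb x^\alpha/\alpha$ with $\alpha>1$. Together they cover
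\begin{equation}\label{eq:examples}
\M\propto e^{-\jb v^\beta/\beta}\quad(\beta>0),\qquad\qquad \M\propto\jb v^{-d-\gamma}\quad(\gamma>0).
\end{equation}
Their Lyapunov functions need pointwise information on the force: the extension noted in \cite{BZ} assumes that both $V$ and $x\cdot\nabla V$ are comparable to $|x|^\alpha$ at infinity. Bouin and Ziviani also ask what $G_V$ looks like, and give numerical evidence that it is close to a function of the energy. We address the two underlying questions. Is confinement enough to produce a steady state? Does the profile of $V$ determine the profile of $G_V$?

We use the following hypotheses.
\begin{itemize}
\item[(M)] $W$ is smooth and radial. For some $\beta\ge0$ we have $|\nabla^jW|\lesssim_j\jb v^{\beta-j}$ for all $j\ge1$, and
\[
\liminf_{|v|\to\infty}|v|^{-\beta}\,v\cdot\nabla W>0,\qquad \gamma:=\liminf_{|v|\to\infty}v\cdot\nabla W-d>0 .
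\]
\item[(V)] $V$ is smooth, $V\to\infty$ and $|\nabla V|\to\infty$ at infinity, and $|\nabla^2V|\lesssim1+|\nabla V|$.
\end{itemize}
Both families \eqref{eq:examples} satisfy (M), the first with $\gamma=\infty$ and the second with $\beta=0$. The potentials $\jb x^\alpha/\alpha$, $\alpha>1$, satisfy (V). All perturbations below are smooth, so that \eqref{eq:KFP} keeps its classical meaning, but only their H\"older norm is controlled. This norm includes the supremum norm.

Our first result requires no bound on the perturbing force.

\begin{thm}\label{thm:rigid}
Let $d\ge1$, assume {\rm(M)} and {\rm(V)}, and let $\frac47<s<1$. Then,
\begin{enumerate}
\item for every $U\in C^\infty(\Rd)$ with $\|U\|_{C^s(\Rd)}<\infty$, the steady state $G_{V+U}$ exists, is positive, and attracts in $L^1$ every solution whose initial datum is a probability density;
\item $\|G_{V+U}-G_V\|_{L^1}\to0$ as $\|U\|_{C^s(\Rd)}\to0$.
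\end{enumerate}
\end{thm}

Below the threshold, both conclusions fail.

\begin{thm}\label{thm:flex}
Let $d\ge2$ and $0<s<\frac47$. Assume {\rm(M)} with $\gamma>1$, and that $\M$ is not a Maxwellian. Then,
\begin{enumerate}
\item for every $V\in C^\infty(\Rd)$ and every continuous $\omega\colon\Rd\to(0,\infty)$, there is $U\in C^\infty(\Rd)$ with
\[
\|U\|_{C^s(B(x,1))}\le\omega(x)\qquad\text{for all }x\in\Rd,
\]
such that the equation with potential $V+U$ has no steady state;
\item if $V$ satisfies {\rm(V)}, then for every probability measure $\rho_*$ on $\Rd$ there are $U_n\in C_c^\infty(\Rd)$ with
\[
\|U_n\|_{C^s(\Rd)}\to0\qquad\text{and}\qquad\rho_{G_{V+U_n}}\rightharpoonup\rho_* .
\]
\end{enumerate}
\end{thm}

Hypothesis (V) forces $V\ge|x|-C$, as one sees by following the gradient flow of $V$. Hence Gibbs states are integrable, and the two theorems give the following.

\begin{cor}
Let $d\ge2$, assume {\rm(V)} and {\rm(M)} with $\gamma>1$, and let $s\in(0,1)\setminus\{\frac47\}$. Every smooth perturbation of $V$ with finite $C^s$ norm has a steady state if and only if $s>\frac47$ or $\M$ is a Maxwellian.
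\end{cor}

In the setting of Theorem~\ref{thm:flex}, no growth condition on the potential guarantees a steady state, so the assumption on $x\cdot\nabla V$ in \cite{BZ} cannot simply be dropped. Likewise, no approximate formula for $G_V$ in terms of the values of $V$ can hold for general potentials. This does not contradict the profiles proposed in \cite{BZ} for pure powers. We leave open the endpoint $s=4/7$, as well as Theorem~\ref{thm:flex} for $d=1$ or $\gamma\le1$. Theorem~\ref{thm:rigid} gives no rate of convergence.

Let us explain the exponent heuristically. Take concentric grooves of depth $\theta$, width $w$ and radius $R$. A particle of unit speed can follow a groove if $\theta/w\gtrsim1/R$. A fraction $\theta^{1/2}$ of the particles do so. The noise releases them after a time $\theta$, during which they turn by an angle $\theta/R$. For $R=w/\theta$ this yields an angular diffusion coefficient
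\[
\theta^{1/2}\,(\theta/R)^2\,\theta^{-1}=\theta^{7/2}w^{-2},
\]
which is of order one when $\theta=w^{4/7}$. Potentials that are small in $C^s$, $s<4/7$, can therefore scatter particles as strongly as we wish, at a rate that depends on their speed. A strongly scattering medium has an effective temperature, the ratio of its diffusivity to its mobility. Unless $\M$ is a Maxwellian, we find two media with different temperatures. We then let the particles climb small bumps in the hot medium and descend them in the cold one, which carries them against the confining force.

Several ingredients have a history. Transport by a modulated temperature is the mechanism of B\"uttiker \cite{Bu} and Landauer \cite{La}. Ratchet currents due to nonlinear friction were studied in the physics literature by Sarracino \cite{Sa}. Guiding by curved grooves is familiar as channeling in bent crystals \cite{BCK}. Angular diffusion was derived from \emph{random} potentials of amplitude $w^{1/2}$ and correlation length $w$ by Kesten and Papanicolaou \cite{KP} and by D\"urr, Goldstein and Lebowitz \cite{DGL}. Our deterministic grooves are much smaller. The natural scaling of the kinetic operator points to yet another exponent, $s=2/3$. The subcritical theory of distributional drifts of Chen, Hao and Zhang \cite{CHZ} corresponds to $s>2/3$; see \cite{CR} for recent work on supercritical drifts. To our knowledge, the threshold $4/7$ and both theorems are new.

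For the proofs, we rely on velocity averaging \cite{GLPS,BD,Bo} and the resulting gain of integrability \cite{GIMV}, and on two-scale convergence \cite{Ng,Al}. We also use a corrector of the type found in \cite{HM}, and an application of Jensen's inequality in the spirit of Donsker and Varadhan \cite{DV}.

Section~\ref{sec:av} contains the averaging lemma, and Section~\ref{sec:tight} deduces uniform tightness from it. In Section~\ref{sec:hom} we derive the angular diffusion, and in Section~\ref{sec:trap} we use it to build a trap. The main theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:app} states the classical facts we use. Hypothesis (M) is assumed throughout.

\section{Velocity averaging with a rough force}\label{sec:av}

\subsection{Preliminaries}
We write $\|\cdot\|$ for the norm of $L^2(\R^{2d})$, and $g^y$ for the translate of $g$ by $y$ in the variable $x$. Let $(P_j)_{j\ge0}$ be a Littlewood-Paley decomposition in $x$, where $P_j$ localizes to frequencies $2^{j-1}\le|k|\le2^{j+1}$ for $j\ge1$. Set
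\[
\|U\|_*=\sum_{j\ge0}2^{4j/7}\|P_jU\|_\infty .
\]
Then
\begin{equation}\label{eq:interp}
\|U\|_\infty\le\|U\|_*\lesssim\|U\|_\infty+\|U\|_\infty^{3/7}\|\nabla U\|_\infty^{4/7},\qquad \|U\|_*\lesssim\|U\|_{C^s}\quad\text{if }s>\tfrac47 .
\end{equation}
Suppose that a vector field $\rho(x)$ satisfies $\|\rho\|_{L^1}\le1$ and $\|\rho^y-\rho\|_{L^1}\le F|y|^{3/7}$, with $F\ge1$. Then $\|P_j\rho\|_{L^1}\lesssim\min(1,F2^{-3j/7})$. Hence, for $\frac47<s<1$,
\begin{equation}\label{eq:dual}
\Big|\int\rho\cdot\nabla U\Big|\lesssim\|U\|_{C^s}\sum_j2^{j(1-s)}\min(1,F2^{-3j/7})\lesssim F^{7(1-s)/3}\|U\|_{C^s}.
\end{equation}
Finally, we set
\[
N_U(g)=\|g\|+\|\gv g\|+\|\sT_Ug\|_{L^2_xH^{-1}_v}.
\]

\subsection{The averaging lemma}

\begin{lemma}\label{lem:av}
Let $U\in C_c^\infty(\Rd)$ with $\|U\|_*\le K$. For all $g\in C_c^\infty(\R^{2d})$,
\[
\|g\|_{H^{1/4}(\R^{2d})}+\sup_{y\ne0}|y|^{-3/7}\|g^y-g\|_{L^2_xH^{-1}_v}\le C_KN_U(g).
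\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:av}]
Let $\xi$ be the Fourier variable of $v$, and let $\Pi_\Lambda$ be the projector on $\{|\xi|\le\Lambda\}$. Put $N=N_U(g)$ and
\[
X_j=\sup_{\Lambda\ge1}\Lambda^{-1/2}\|\Pi_\Lambda P_jg\|,\qquad X=\sup_j2^{3j/7}X_j<\infty .
\]
We first prove that $X\le C_KN$.

\step{Step 1: Free transport} Let $S=v\cdot\gx g$, so that $\hat S=-k\cdot\nabla_\xi\hat g$. For fixed $k\neq0$, write $\xi=(\xi_1,\xi')$ with $\xi_1$ the component along $k$. If $|\xi_1|\le\Lambda\le t\le2\Lambda$, then
\[
|\hat g(k,\xi_1,\xi')|\le|\hat g(k,t,\xi')|+|k|^{-1}\int_{-2\Lambda}^{2\Lambda}|\hat S(k,t',\xi')|\,dt' .
\]
Square this, average in $t$, and integrate over $|\xi_1|\le\Lambda'$ and $|\xi'|\le\Lambda$. For $j\ge1$ and $1\le\Lambda'\le\Lambda$ we obtain
\[
\|\Pi_{\Lambda'}P_jg\|\lesssim\Lambda'^{1/2}\big(\Lambda^{-3/2}N+2^{-j}\Lambda^{1/2}\|\Pi_{3\Lambda}P_jS\|\big).
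\]
The case $\Lambda'>\Lambda$ follows from the case $\Lambda'=\Lambda$, because
\begin{equation}\label{eq:high}
\|P_jg\|\lesssim\|\Pi_\Lambda P_jg\|+\Lambda^{-1}N .
\end{equation}
Therefore $X_j\lesssim\Lambda^{-3/2}N+2^{-j}\Lambda^{1/2}\|\Pi_{3\Lambda}P_jS\|$ for every $\Lambda\ge1$.

\step{Step 2: The force} We have $S=\sT_Ug+\sum_l\nabla P_lU\cdot\gv g$. The first term contributes $O(\Lambda N)$ to $\|\Pi_{3\Lambda}P_jS\|$. The terms with $l\le j+3$ contribute $O(2^{3j/7}KN)$. For $l>j+3$, only the blocks $P_{l'}g$ with $|l'-l|\le2$ contribute. Since $\Pi_{3\Lambda}$ commutes with functions of $x$, these terms are bounded by a constant times
\[
\sum_l2^l\|P_lU\|_\infty\,\Lambda^{3/2}\,2^{-3l/7}X\le\Lambda^{3/2}KX .
\]
Altogether,
\[
X_j\lesssim\big(\Lambda^{-3/2}+2^{-j}\Lambda^{3/2}+2^{-4j/7}\Lambda^{1/2}K\big)N+2^{-j}\Lambda^2KX .
\]
Choose $\Lambda=\kappa2^{2j/7}$ with $\kappa<1$ so small that the last term, with its implicit constant, is at most $\frac122^{-3j/7}X$. The other terms are at most $C_K2^{-3j/7}N$. For the finitely many $j$ with $\Lambda<1$, use $X_j\lesssim N$. This gives $X\le C_KN+X/2$.

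\step{Step 3: Conclusion} By \eqref{eq:high} with $\Lambda=2^{2j/7}$, we get $\|P_jg\|\le C_K2^{-2j/7}N$. This gives the $H^{1/4}$ bound. Moreover,
\[
\|P_jg\|_{L^2_xH^{-1}_v}\lesssim\sum_{l\ge0}2^{-l}\|\Pi_{2^l}P_jg\|\lesssim2^{-3j/7}X .
\]
Multiplying by $\min(1,2^j|y|)$ and summing in $j$ gives the second bound.
\end{proof}

\subsection{Local estimates}
Let $D\subset\Rd$ be open. A \emph{local state of $V$ on $D$} is a smooth function $f\ge0$ on $D\times\Rd$ with $\cL_Vf=0$ and $\int f\le1$.

\begin{prop}\label{prop:local}
Let $V$ be smooth, $\cK\subset D\times\Rd$ compact, and $K>0$. There are a constant $C$ and a compact set $\cK'$ with the following property. If $U\in C_c^\infty(\Rd)$ and $\|U\|_*\le K$, then every local state of $V+U$ on $D$ coincides near $\cK$ with a smooth function $g$, supported in $\cK'$, such that $N_U(g)\le C$.
\end{prop}

In particular, by Lemma~\ref{lem:av}, these states are bounded in $L^2_xH^1_v$ and relatively compact in $L^2$, locally in $D\times\Rd$.

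\begin{proof}[\bf Proof of Proposition~\ref{prop:local}]
Take cut-off functions $\chi_0,\chi_1$ with values in $[0,1]$, independent of $U$, such that $\chi=\chi_0(x)\chi_1(|v|^2/2+U)$ equals one near $\cK$ and is supported in a fixed compact subset of $D\times\Rd$. Since $\sT_U(|v|^2/2+U)=0$, the functions $\gv\chi$, $\sT_U\chi$ and $\sT_{V+U}\chi$ are bounded uniformly in $U$. Multiplying the equation
\[
\sT_{V+U}f=\gv\cdot(\gv f+f\nabla W)
\]
by $\chi^{2l}f$ gives $\|\chi^l\gv f\|\lesssim\|\chi^{l-1}f\|$ for $l\ge1$. Using this for $l$ and $l-1$, and the equation again, we find $N_U(\chi^lf)\lesssim\|\chi^{l-2}f\|$.

Lemma~\ref{lem:av} and Sobolev's inequality now give $\|\chi^lf\|_{L^q}\lesssim\|\chi^{l-2}f\|$ for some $q>2$. Define $\theta\in(0,1)$ by $\frac12=\frac\theta q+1-\theta$, and fix $l$ with $l-2\ge\theta l$. By H\"older's inequality,
\[
\|\chi^{l-2}f\|\le\|\chi^lf\|_{L^q}^\theta\|f\|_{L^1}^{1-\theta}\lesssim\|\chi^{l-2}f\|^\theta .
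\]
Hence $\|\chi^{l-2}f\|\lesssim1$, and we take $g=\chi^lf$.
\end{proof}

\section{About tightness}\label{sec:tight}

In this section $V$ satisfies (V) and $U\in C_c^\infty(\Rd)$. Let $E=|v|^2/2+V+U+\mathrm{const}$. The constant depends only on $V$ and on a bound for $\|U\|_\infty$, and is chosen so that $E\ge1+|v|^2/2$. By (M), there are $C_0,R,\kappa>0$ such that
\begin{equation}\label{eq:LE}
\cL^*_{V+U}E=d-v\cdot\nabla W\le C_0\1_{|v|\le R}-\kappa .
\end{equation}
We must therefore control the set $A_X=\{|x|\ge X,\ |v|\le R\}$.

Given $\eps>0$, choose a smooth compactly supported $\zeta\colon[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,R]$ and $-\eps\le\varrho\,\zeta'(\varrho)\le0$. Let $\chi\colon\Rd\to[0,1]$ be smooth, equal to $0$ for $|x|\le\frac12$ and to $1$ for $|x|\ge1$. For large $X$, set
\[
c(x,v)=\chi(x/X)\,\zeta(|v|)\,\frac{v\cdot\nabla V}{|\nabla V|^2}.
\]
By (V), the function $c$, its $v$-derivatives, and their first derivatives in $x$ are $O(|\nabla V|^{-1})$. As $X\to\infty$ with $\eps$ fixed, we thus have, uniformly on $\R^{2d}$,
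\begin{equation}\label{eq:virial}
\sT_Vc\le-\1_{A_X}+\eps+o(1),\qquad\sL^*c=o(1).
\end{equation}
For $\eps=\kappa/(4C_0)$ and $X$ so large that $c$ vanishes over the support of $U$, we get
\[
\cL^*_{V+U}(E+C_0c)\le C_0\1_{|x|\le X,\,|v|\le R}-\kappa/2 .
\]
By Theorem~\ref{thm:markov}, $G_{V+U}$ exists for every $U\in C_c^\infty$. This Lyapunov function says nothing that is uniform in $U$, and the next result fills that gap.

\begin{prop}\label{prop:tight}
Let $\mathcal U\subset C_c^\infty(\Rd)$. The family $(G_{V+U})_{U\in\mathcal U}$ is tight in each of the following cases:
\begin{enumerate}
\item[(a)] $\mathcal U$ is bounded in $L^\infty$ and its elements are supported in a fixed ball;
\item[(b)] $\mathcal U$ is bounded in $C^s$ for some $s\in(\frac47,1)$.
\end{enumerate}
\end{prop}

\begin{proof}[\bf Proof of Proposition~\ref{prop:tight}]
Write $G=G_{V+U}$ and $\cL^*=\cL^*_{V+U}$. All bounds are uniform in $U\in\mathcal U$.

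\step{Step 1: Reduction to small velocities} Let $m$ be smooth, tend to $+\infty$ at infinity, and have $\cL^*m$ bounded above. Then $\int G\,\cL^*m\ge0$. To see this, test the equation with $\Psi_n(m)$, where $\Psi_n$ is concave and eventually constant, and $0\le\Psi_n'\uparrow1$. Taking $m=E$ gives
\begin{equation}\label{eq:moment}
\int\jb v^\beta G\lesssim1 .
\end{equation}

Next take $m=\Phi(E)$ with $\Phi'(E)=\vartheta(\eps\log(E/E_0))$. Here $\vartheta$ is smooth, equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and $0\le\vartheta'\le2$. Since $\Phi''(E)|v|^2\le4\eps$, inequality \eqref{eq:LE} gives
\[
\kappa\,G(E\ge E_0e^{1/\eps})\le C_0\,G(E\ge E_0,\ |v|\le R)+4\eps .
\]
It thus suffices to prove that $G(A_X)\to0$ uniformly as $X\to\infty$. In case (a), this follows from \eqref{eq:virial} and the identity $\int G\,\cL^*c=0$. We turn to case (b).

\step{Step 2: A resolvent} Let $Z_t=(x_t,v_t)$ be the diffusion generated by $\cL^*$, and let $\tau$ be an independent exponential time of mean one. Choose $q=C\jb v^\beta\ge|\Delta W|$, and set
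\[
\sP h(z)=\mathbb E_z\Big[e^{-\int_0^\tau q(v_t)\,dt}\,h(Z_\tau)\Big].
\]
The stochastic flow is injective, with Jacobian $\exp(-\int_0^t\Delta W(v_{t'})\,dt')$. Hence $\sP$ is a contraction on $L^1$ and on $L^\infty$, and therefore on $L^2$.

Let $h\in C_c^\infty$ with $\|h\|=1$. Then $w=\sP h$ is a smooth solution of $(1+q-\cL^*)w=h$. Multiply this equation by $w\theta_n$, where $\theta_n=\theta(E/n)$ and $\theta$ is a non-increasing cut-off. We obtain
\[
\int\theta_n|\gv w|^2+\int\big(1+q-\tfrac12\Delta W\big)\theta_nw^2=\int\theta_nhw+\frac12\int w^2\big(\Delta_v\theta_n+\nabla W\cdot\gv\theta_n\big).
\]
The last bracket is at most $C/n$, because $v\cdot\nabla W$ is bounded below. Letting $n\to\infty$ gives $\|\gv w\|\le1$.

\step{Step 3: The resolvent is small on $A_X$} By the equation for $w$ and the bounds on $c$,
\[
\int w^2\,\sT_{V+U}c=-2\int cw\,\sT_{V+U}w=o(1)\qquad(X\to\infty).
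\]
Thus \eqref{eq:virial} yields
\begin{equation}\label{eq:AX}
\int_{A_X}w^2\le\eps+o(1)+\Big|\int w^2\,\nabla U\cdot\gv c\Big| .
\end{equation}

Take a smooth partition of unity $\varphi(x-k)$, $k\in\mathbb Z^d$, with $\varphi$ compactly supported. Only indices with $|k|\gtrsim X$ matter. By (V), $|\nabla V|$ is comparable to $F_k=|\nabla V(k)|$ on balls of fixed radius around $k$. Let
\[
g_k=\chi_0(x-k)\,\chi_1(|v|^2/2+U)\,w ,
\]
with cut-offs such that $g_k=w$ on the support of $\varphi(\cdot-k)\gv c$. Let $n_k$ be the $L^2$ norm of $(w,\gv w,h)$ on $\operatorname{supp}\chi_0(\cdot-k)\times\Rd$. Then
\[
\sum_kn_k^2\lesssim1,\qquad\|g_k\|_{L^2_xH^1_v}\lesssim n_k,\qquad N_U(g_k)\lesssim F_kn_k .
\]
Put $\rho_k=F_k\,\varphi(\cdot-k)\int g_k^2\,\gv c\,dv$, so that $\|\rho_k\|_{L^1}\lesssim n_k^2$. Write $(g_k^y)^2-g_k^2=(g_k^y-g_k)(g_k^y+g_k)$ and pair $H^{-1}_v$ with $H^1_v$. Lemma~\ref{lem:av} then gives
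\[
\|\rho_k^y-\rho_k\|_{L^1}\lesssim F_k|y|^{3/7}n_k^2 .
\]
By \eqref{eq:dual}, the last term of \eqref{eq:AX} is bounded by a constant times
\[
\sum_{|k|\gtrsim X}F_k^{(4-7s)/3}\,n_k^2=o(1).
\]
Since $\eps$ is arbitrary, $\|\1_{A_X}\sP\|_{L^2\to L^2}\le\eps_X$ for some positive $\eps_X\to0$.

\step{Step 4: From $L^2$ to $L^1$} Start the diffusion with law $G$, and let $m=1+\eps_X^{-1}\1_{A_X}$. Since $\|\sqrt G\|=1$,
\[
2\ge\int m\sqrt G\;\sP\sqrt G=\mathbb E\exp\Big(\log m(Z_0)-\int_0^\tau q(v_t)\,dt+\frac Y2\Big),\qquad Y=\log G(Z_\tau)-\log G(Z_0).
\]
By \eqref{eq:moment}, $\mathbb E\int_0^\tau q=\int qG\lesssim1$, and so $Y_+$ is integrable. The variables $Z_0$ and $Z_\tau$ have the same law. Truncating $\log G$ and using monotone convergence on $\{Y>0\}$ and on $\{Y<0\}$, we get $\mathbb EY=0$. Jensen's inequality now gives
\[
G(A_X)\log(1+\eps_X^{-1})\le\log2+\int qG\lesssim1 ,
\]
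and $G(A_X)\to0$ uniformly.
\end{proof}

\section{Angular diffusion from small potentials}\label{sec:hom}

From now on $d\ge2$, and $\DS$ is the Laplace-Beltrami operator in the variable $v/|v|$.

\subsection{The cell problem}
Let $u$ be a smooth function on a circle $\T$, identified with a periodic function on $\R$, and let $\mu\ge0$. For $(y,p)\in\T\times\R$, set
\[
\cH=p\,\partial_y+(\mu-u'(y))\,\partial_p,\qquad h(y)=\sup_{t\ge0}\big(u(y+t)-u(y)-\mu t\big),\qquad\Gamma=\big(h(y)-p^2/2\big)_+ .
\]
The field $\cH$ describes motion in the tilted potential $u(y)-\mu y$, and $\{\Gamma>0\}$ is the trapped region. For a function $e(y,p)$, we denote by $\overline e$ the mean in $y$ of $\int e\,dp$.

Fix a smooth function $b(p)$ with $pb(p)=1$ for $|p|\ge1$ and $\int(1-pb)\,dp=0$. Let $\tilde b\in C_c^\infty(\R)$ be the primitive of $1-pb$, and put $e_0=u'\tilde b-(\mu-u')ub$. Then
\begin{equation}\label{eq:e0}
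u'=\cH(ub)+\partial_pe_0,\qquad|e_0|\lesssim\jb p^{-1}.
\end{equation}
We call $\psi\in C_c^\infty(\T\times\R)$ \emph{admissible} if $\int p\psi\,dp$ does not depend on $y$. In that case $\int\cH\psi\,dp=0$, so $\cH\psi=\partial_pe_\psi$ for some $e_\psi\in C_c^\infty$.

\begin{lemma}\label{lem:cell}
Let $\mu>0$, and let $\Xi\in L^2(\T\times\R)$ satisfy $\int\Xi\,e_\psi=0$ for all admissible $\psi$. Then
\[
\int\Xi\,e_0=-\mu\int\Xi\,\partial_p\Gamma .
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:cell}]
\step{Step 1: An invariant primitive} Let $F_0=\int_0^p\Xi$. Then $\int F_0\,\cH\psi=0$ for admissible $\psi$. Fix $\vartheta\in C_c^\infty(\R)$ with $\int p\vartheta\,dp=1$. For every test function $\psi$, the function $\psi-\vartheta\int p\psi\,dp$ is admissible. Hence $\cH F_0=p\,c(y)$, where
\[
\langle c,\varphi\rangle=-\int F_0\,\cH(\varphi\vartheta).
\]
The distribution $c$ lies in $H^{-1}(\T)$, and it has mean zero because $\vartheta$ is admissible. Subtracting its primitive from $F_0$, we obtain $F\in L^2_{\rm loc}$ with $\partial_pF=\Xi$ and $\cH F=0$.

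\step{Step 2: $F$ is constant outside the trapped region} Lift to $y\in\R$, and put
\[
\mathsf e=p^2/2+u(y)-\mu y,\qquad\mathsf m(y)=h(y)+u(y)-\mu y=\sup_{y'\ge y}\big(u(y')-\mu y'\big).
\]
In the coordinates $(y,\mathsf e)$, the region $\{p>\sqrt{2h}\}$ is $\{\mathsf e>\mathsf m(y)\}$, and $\cH=p\,\partial_y$. Since $\mathsf m$ is non-increasing, the sections of this region at fixed $\mathsf e$ are half-lines. So $F=\Theta(\mathsf e)$ there. The function $\Theta$ is periodic, because $F$ is periodic in $y$ and $\mu>0$. For almost every $y$,
\[
\int_{\mathsf m(y)}^\infty p\,|\Theta'(\mathsf e)|^2\,d\mathsf e\le\int|\Xi|^2\,dp<\infty ,
\]
which forces $\Theta'=0$. In the same way, $F$ is constant on $\{p<-\sqrt{2h}\}$.

The function $\mathsf m$ is Lipschitz, non-constant, and locally constant on $\{h>0\}$. Hence $\{h=0\}$ has positive measure. Continuity of $F$ in $p$ shows that the two constants agree, and we subtract their common value.

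\step{Step 3: Conclusion} Now $F$ has compact support and $\cH F=0$. By \eqref{eq:e0} and the identity $\cH p=\mu-u'$,
\[
\int\Xi\,e_0=-\int Fu'=-\mu\int F .
\]
Also, $\Xi$ vanishes almost everywhere outside $\{\Gamma>0\}$, so $\int\Xi\,\partial_p\Gamma=-\int p\,\partial_pF=\int F$.
\end{proof}

\subsection{The homogenized equation}
Fix $H\in C_c^\infty((\frac14,\frac12))$ with $H\ge0$ and $\max_rrH(r)=1$. Let $\overline\Gamma[r,\mu]$ be the value of $\overline\Gamma$ for $u=H(r)\cos y$. It is continuous, non-increasing in $\mu$, and positive exactly when $\mu<H(r)$. Therefore
\[
\fa(\varrho)=\frac{|\mathbb S^{d-2}|}{d-1}\int\overline\Gamma[r,\varrho^2/r]\,r^{d-3}\,dr
\]
is continuous and non-increasing on $[0,\infty)$, positive on $[0,1)$, and zero on $[1,\infty)$.

\begin{prop}\label{prop:hom}
Let $V$ be smooth, let $B$ be a ball with $\overline B\subset D$, and let
\begin{equation}\label{eq:finite}
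a(x,v)=\sum_{i=1}^I\sigma_i(x)\,|v|\,\fa(|v|/\nu_i),\qquad0\le\sigma_i\in C_c(B),\quad\nu_i>0 .
\end{equation}
There are $U_\delta\in C_c^\infty(B)$, with $\|U_\delta\|_\infty\lesssim\delta^4$ and $\|\nabla U_\delta\|_\infty\lesssim\delta^{-3}$, that have the following property. Every sequence of local states $f_\delta$ of $V+U_\delta$ on $D$, with $\delta\to0$, has a subsequence converging in $L^2_{\rm loc}$ to a function $f$ such that
\[
\int f\,\big(\cL_V^*\phi+a\,\DS\phi\big)=0\qquad\text{for all }\phi\in C_c^2(D\times\Rd).
\]
\end{prop}

By interpolation, $\|U_\delta\|_{C^s}\lesssim\delta^{4-7s}$, which tends to zero for $s<4/7$. By \eqref{eq:interp}, $\|U_\delta\|_*\lesssim1$.

\begin{proof}[\bf Proof of Proposition~\ref{prop:hom}]
\step{Step 1: The potential} Choose $\tau$ so large that the functions $\theta_i=\tau^{-3/2}\nu_i^{-3}\sigma_i$ satisfy $\sum_i\theta_i\le1$. Tile $\Rd$ by cubes of side $\delta^3$, called cells. Give some of the cells inside $B$ a type $i\in\{1,\dots,I\}$, so that the indicator of the cells of type $i$ converges weakly-$*$ to $\theta_i$. To do so, group the cells in small blocks of many cells each, and use the proportions $\theta_i$ in each block, up to rounding.

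In a cell of type $i$ with centre $x_0$, put
\[
z=\frac{x-x_0}{\delta^3},\quad r=|z|,\quad n=\frac zr,\qquad U_\delta=\delta^4\,u\Big(r,\frac r{\delta^4}\Big),\qquad u(r,y)=\tau\nu_i^2H(r)\cos(y/\tau).
\]
Set $U_\delta=0$ in the other cells. The stated bounds hold.

By Proposition~\ref{prop:local}, along a subsequence $f_\delta$ converges locally to some $f$, strongly in $L^2$ and weakly in $L^2_xH^1_v$. It therefore converges locally strongly in $L^2_xH^{3/4}_v$. For test functions $\Phi$, the equation reads
\begin{equation}\label{eq:weak}
\int f_\delta\,\sT_{U_\delta}\Phi=\int\big(\gv f_\delta+f_\delta(\nabla W+\nabla V)\big)\cdot\gv\Phi .
\end{equation}
It remains to find the limit of $\int f_\delta\,\nabla U_\delta\cdot\gv\phi$ for $\phi\in C_c^\infty$. This integral is a sum over the types. We fix one type, drop the index $i$, and call its contribution $I_\delta$.

\step{Step 2: Boundary layer variables} In a cell, write
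\[
v=w+\delta^2p\,n\quad\text{with }w\perp n,\qquad y=r/\delta^4,\qquad\mu=|w|^2/r,\qquad\partial_n=n\cdot\gv .
\]
The slow variables range over
\[
\cN=\{(x,z,w):x\in D,\ \tfrac14<|z|<\tfrac12,\ w\perp z\},
\]
with measure $dx\,dz\,dw$. The objects $\cH$, $\Gamma$ and $e_0$ now depend on the parameters $r$ and $\mu$. For a function $e$ on $\cN\times\T\times\R$, with $\T=\R/2\pi\tau\mathbb Z$, let $e^\delta(x,v)$ be its value at these variables in the cells of our type, and zero elsewhere.

Along the flow of $\sT_{U_\delta}$ we have
\[
\dot y=\delta^{-5}p,\quad\dot p=\delta^{-5}(\mu-u_y)-\delta^{-1}u_r,\quad\dot z=\delta^{-3}w+\delta^{-1}pn,\quad\dot w=-\delta^{-3}\mu n-\delta^{-1}\frac prw .
\]
Let $\cS=w\cdot\nabla_z-\mu\,n\cdot\nabla_w$. This field is tangent to $\cN$ and annihilates $r$ and $|w|$. For smooth compactly supported $e$,
\begin{equation}\label{eq:chain}
\sT_{U_\delta}e^\delta=\delta^{-5}(\cH e)^\delta+\delta^{-3}(\cS e)^\delta+O(\delta^{-1}),\qquad\gv e^\delta=\delta^{-2}(\partial_pe)^\delta n+O(1).
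\end{equation}
The remainders are supported where $p$ is bounded, and $\partial_ne^\delta=\delta^{-2}(\partial_pe)^\delta$ exactly.

Functions in $H^{3/4}(\Rd)$ have $L^2$ traces on hyperplanes, uniformly in the hyperplane. This has two consequences. First, if $\mathcal E_\delta$ is supported in a fixed compact set and in the cells of our type, then
\begin{equation}\label{eq:negl}
|\mathcal E_\delta|\lesssim\delta^{-1}\jb p^{-1}\quad\Longrightarrow\quad\int f_\delta\,\mathcal E_\delta=O(\delta|\log\delta|).
\end{equation}
Second, for continuous compactly supported $e$,
\begin{equation}\label{eq:mean}
\delta^{-2}\int f_\delta\,e^\delta\longrightarrow\int_\cN\theta(x)\,f(x,w)\,\overline e .
\end{equation}
Indeed, for a fixed smooth function in place of $f_\delta$, this follows by averaging the oscillation in $y$ in each cell. Both sides are continuous in $L^2_xH^{3/4}_v$, uniformly in $\delta$, so the general case follows.

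The same computation gives $\limsup\|\delta^{-1}e^\delta\|^2\le\int_\cN\overline{e^2}$. Since $\gv f_\delta$ is locally bounded in $L^2$, along a further subsequence
\begin{equation}\label{eq:Xi}
\delta^{-1}\int e^\delta\,\partial_nf_\delta\longrightarrow\int_\cN\overline{\Xi\,e}\qquad\text{for all }e\in C_c^\infty ,
\end{equation}
with some $\Xi\in L^2_{\rm loc}(\cN;L^2(\T\times\R))$.

\step{Step 3: Two identities for $\Xi$} Let $\psi$ be admissible and $\varphi\in C_c^\infty(\cN)$. Take $\Phi=\delta^2(\varphi\psi)^\delta$ in \eqref{eq:weak}. Since $\|\gv\Phi\|=O(\delta)$, the right-hand side tends to zero. By \eqref{eq:chain} and \eqref{eq:negl}, the left-hand side is $\delta^{-1}\int f_\delta\,\partial_n(\varphi e_\psi)^\delta+o(1)$. Hence $\int_\cN\varphi\,\overline{\Xi e_\psi}=0$. Using a countable dense family of admissible $\psi$, we see that Lemma~\ref{lem:cell} applies almost everywhere on $\cN$:
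\begin{equation}\label{eq:id1}
\overline{\Xi\,e_0}=-\mu\,\overline{\Xi\,\partial_p\Gamma}.
\end{equation}

Next let $e\in C_c^\infty$ satisfy $\cH e=0$, and take $\Phi=\delta e^\delta$. From \eqref{eq:chain}--\eqref{eq:Xi} we get
\begin{equation}\label{eq:id2}
\int_\cN\overline{\Xi\,\partial_pe}=\int_\cN\theta f\,\overline{\cS e}.
\end{equation}
We claim that \eqref{eq:id2} also holds for $e=\mu q\Gamma$, where $q=n\cdot\gv\phi(x,w)$. Where $\mu>0$ and $h>0$, the supremum defining $h$ is attained at the first local maximum of $u-\mu y$ to the right of $y$. This maximum is non-degenerate. So $h$ is smooth there in all variables, and $\partial_yh=\mu-u_y$. It follows that $\cH\Gamma=0$ on $\{\Gamma>0,\ \mu>0\}$. Thus \eqref{eq:id2} applies to
\[
e=\mu q\,\eta_\eps(|w|)\int_0^\Gamma\eta_\eps ,
\]
where $\eta_\eps\uparrow1$ is a smooth cut-off vanishing near $0$. The field $\cS$ acts only on the factor $q$, and letting $\eps\to0$ proves the claim.

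\step{Step 4: The force term} Let $Q=n\cdot\gv\phi(x,v)$, and take $\Phi=\delta^2Q\,(ub)^\delta$ in \eqref{eq:weak}. We have
\[
\sT_{U_\delta}Q=O(\delta^{-3}),\qquad\sT_{U_\delta}(ub)^\delta=\delta^{-5}(\cH(ub))^\delta+O(\delta^{-1}),\qquad\|\gv\Phi\|=O(\delta).
\]
Also $\delta\lesssim\delta^{-1}\jb p^{-1}$ on the support of $\phi$. So \eqref{eq:negl} gives $\delta^{-3}\int f_\delta\,Q\,(\cH(ub))^\delta\to0$. Since $\nabla U_\delta=(\delta^{-3}u_y+\delta u_r)n$, we deduce from \eqref{eq:e0} and \eqref{eq:negl} that
\[
I_\delta=\delta^{-1}\int f_\delta\,Q\,\partial_ne_0^\delta+o(1)=-\delta^{-1}\int Q\,e_0^\delta\,\partial_nf_\delta+o(1).
\]
For a cut-off $\chi$ equal to one near $0$ and $P\ge1$,
\[
\delta^{-1}\big\|Qe_0^\delta-\big(qe_0\,\chi(p/P)\big)^\delta\big\|\lesssim P^{-1/2}+\delta^2P .
\]
Let $\delta\to0$ and then $P\to\infty$. By \eqref{eq:Xi}, \eqref{eq:id1} and \eqref{eq:id2},
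\[
\lim I_\delta=-\int_\cN q\,\overline{\Xi e_0}=\int_\cN\theta f\,\mu\,\overline\Gamma\,\cS q .
\]

We compute this integral. By scaling, $\overline\Gamma=\tau^{3/2}\nu^3\,\overline\Gamma[r,\mu/\nu^2]$. Moreover,
\[
\cS q=r^{-1}\big(w\cdot\gv\phi-|w|^2\,\gv^2\phi(n,n)\big),
\]
and the mean of this expression over unit vectors $n\perp w$ is $-\DS\phi/((d-1)r)$. Finally, $dz=r^{d-1}dr\,dn$, and for any integrable $g$,
\[
\int_{\mathbb S^{d-1}}\int_{n^\perp}g(n,w)\,dw\,dn=\int_{\Rd}\int_{\mathbb S^{d-1}\cap v^\perp}g(n,v)\,dn\,\frac{dv}{|v|}.
\]
We obtain
\[
-\lim I_\delta=\int f\,\sigma(x)\,|v|\,\fa(|v|/\nu)\,\DS\phi .
\]
Summing over the types proves the result for $\phi\in C_c^\infty$, and by density for $\phi\in C_c^2$.
\end{proof}

\section{Construction of a trap}\label{sec:trap}

In this section $d\ge2$, $\gamma>1$, and $\M$ is not a Maxwellian. The following proposition says that a small perturbation inside a ball can empty any given compact region outside it.

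\begin{prop}\label{prop:trap}
Let $V\in C^\infty(\Rd)$, $0<s<\frac47$ and $\eps>0$. Let $D$ be open and connected, let $B$ be a ball with $\overline B\subset D$, and let $\cK\subset(D\setminus\overline B)\times\Rd$ be compact. There is $U\in C_c^\infty(B)$ with $\|U\|_{C^s}\le\eps$ such that every local state $f$ of $V+U$ on $D$ satisfies $\int_\cK f\le\eps$.
\end{prop}

\subsection{Two media with different temperatures}
Call a continuous function $a$ on $(0,\infty)$ \emph{attainable} if it is a locally uniform limit of finite sums $\varrho\sum_ic_i\fa(\varrho/\nu_i)\le a(\varrho)$ with $c_i\ge0$. Attainable functions form a convex cone that is stable under increasing locally uniform limits.

Since $\fa(\varrho/\nu)$ is non-decreasing in $\nu$, lower Riemann sums show that
\begin{equation}\label{eq:mellin}
\varrho\int_0^\infty\fa(\varrho/\nu)\,\pi(\nu)\,d\nu
\end{equation}
is attainable for continuous $\pi\ge0$, provided that it is finite and continuous. The choice $\pi=\nu^{-j-2}$, $j\ge0$, gives a positive multiple of $\varrho^{-j}$. Letting $\nu\to\infty$ in $\varrho\,\fa(\varrho/\nu)$ gives a positive multiple of $\varrho$. Hence
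\[
a_0(\varrho)=\varrho+e^{1/\varrho}
\]
is attainable.

Let $\tilde a$ be the function \eqref{eq:mellin} for some $0\le\pi\in C_c^\infty((0,\infty))$, and let $\nu_*=\max\operatorname{supp}\pi$. Then $\tilde a$ is positive on $(0,\nu_*)$ and zero beyond. The substitution $\nu=\varrho/t$ shows that it is smooth, with $|(\varrho\partial_\varrho)^j\tilde a|\lesssim_j\varrho$. For $\vartheta\ge0$, put $a_\vartheta=a_0+\vartheta\tilde a$. The function $v\mapsto1/a_\vartheta(|v|)$ is smooth, flat at the origin, and a classical symbol of order $-1$. Define the diffusivity and the inverse temperature by
\[
\mathsf K(\vartheta)=\frac1{d(d-1)}\int\frac{|v|^2}{a_\vartheta}\,\M\,dv,\qquad\fb(\vartheta)=\int\frac{v\cdot\nabla W}{a_\vartheta}\,\M\,dv\Big/\int\frac{|v|^2}{a_\vartheta}\,\M\,dv .
\]
They are finite because $\gamma>1$, and they are smooth in $\vartheta$.

\begin{lemma}\label{lem:temp}
One can choose $\pi$ so that $\fb(1)\ne\fb(0)$.
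\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:temp}]
Otherwise, after multiplying $\pi$ by constants, we have $\fb(\vartheta)=\fb(0)$ for all $\pi$ and $\vartheta$. Letting $\vartheta\to\infty$ gives
\[
\int_{|v|>\nu_*}\big(v\cdot\nabla W-\fb(0)|v|^2\big)\frac\M{a_0}\,dv=0\qquad\text{for every }\nu_*>0 .
\]
Since $W$ is radial, $v\cdot\nabla W=\fb(0)|v|^2$. So $\M$ is a Maxwellian, contrary to our assumption.
\end{proof}

\subsection{A weak Lyapunov function}
We place the centre of $B$ at the origin. Recall that $\gamma=\infty$ if $\beta>0$. We can therefore fix $k$, and then a large $\ell$, such that
\begin{equation}\label{eq:kl}
3+6\beta<k<\gamma+2,\qquad\ell-8-(\ell-1)\frac{3+6\beta}k\ge1 .
\end{equation}
Let $N=\ell+2d+4$ and $\Theta(t)=(1+\cos t)/2$. The function $\fb\circ\Theta$ is not constant. Hence there is a smooth $2\pi$-periodic function $\mathsf u$ such that $(\fb\circ\Theta)\,\mathsf u'$ has mean $-N/2$. Let $\mathsf q$ be a periodic primitive of $(\fb\circ\Theta)\,\mathsf u'+N/2$. For a small parameter $r_1>0$, define
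\[
r=\sqrt{|x|^2+r_1^2},\qquad U_*=r^2\,\mathsf u(r^{-2}),\qquad\vartheta=\Theta(r^{-2}),\qquad J=r^\ell e^{r^2\mathsf q(r^{-2})},\qquad\lambda=\frac J{\mathsf K(\vartheta)} .
\]
On $\{r\le1\}\times\Rd$, consider the operator
\[
\cA=\cL^*_{V+U_*}+\lambda^{-1}a_\vartheta(|v|)\,\DS .
\]
All constants below are independent of $r_1$.

\begin{lemma}\label{lem:lyap}
There are $\eta,c,C>0$ and a smooth function $\hat m$ such that, for every sufficiently small $r_0$, on $\Omega=\{r\le r_0,\ r^{\ell-1}\jb v^k\le1\}$ we have
\begin{equation}\label{eq:lyap}
\big|\hat m-r-\eta r^{\ell-1}\jb v^k\big|\le Cr^2,\qquad\cA\hat m\le-c\,r^{\ell-1}+Cr_1^{\ell-1}.
\end{equation}
The first and second angular derivatives of $\hat m$ in $v$ are $O(|v|/a_\vartheta)$ near $v=0$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:lyap}]
\step{Step 1: Hilbert expansion} Write $\sT=\sT_{V+U_*}$ and $\sD=\sT+\sL^*$. Let $\Pi$ be the average over $v/|v|$, and let
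\[
\sR g=\frac\lambda{a_\vartheta}\,(-\DS)^{-1}(g-\Pi g).
\]
For a function $m$ that is radial in $v$, put $\hat m=m+\sR\sT m+\sR\sD\sR\sT m$. Since $\Pi\sT m=0$ and $\Pi\sL^*\sR=0$,
\begin{equation}\label{eq:hilbert}
\cA\hat m=\sL^*m+\Pi\sT\sR\sT m+\sD\sR\sD\sR\sT m .
\end{equation}
The operator $\sR$ is applied here only to spherical harmonics of degree at most two. The difference $\hat m-m$ is $1/a_\vartheta$ times a smooth function, which gives the last assertion of the lemma.

We say that $g\in S(\alpha,j)$ if
\[
|\gx^i\gv^lg|\lesssim_{i,l}r^{\alpha-3i}\jb v^{j+(\beta-1)l}\qquad\text{for all }i,l\ge0 .
\]
We have $\nabla(V+U_*)\in S(-1,0)$ and $\lambda/a_\vartheta\in S(\ell,-1)$. The projections on spherical harmonics are weighted averages over $O(d)$, so they preserve these classes. Consequently,
\begin{equation}\label{eq:map}
\sT,\sD\colon S(\alpha,j)\to S(\alpha-3,j+1+2\beta),\qquad\sR\colon S(\alpha,j)\to S(\alpha+\ell,j-1).
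\end{equation}

\step{Step 2: The averaged drift} The function
\[
\sR\sT r=\frac{\lambda\,v\cdot\nabla r}{(d-1)a_\vartheta}\in S(\ell,0)
\]
is a classical symbol in $v$. Thus $g:=\Pi\sT\sR\sT r\in S(\ell-3,1)$. Integrating by parts in $v$,
\[
\bar g:=\int g\,\M\,dv=\nabla\cdot(J\nabla r)-J\,\fb(\vartheta)\,\nabla(V+U_*)\cdot\nabla r .
\]
By the choice of $\mathsf u$ and $\mathsf q$, we have $\frac d{dr}\log J-\fb(\vartheta)\frac d{dr}U_*=\frac{\ell-N}r+O(r)$. Since $r\Delta r\le d$,
\[
\bar g\le\frac Jr\big(-(2d+4)|\nabla r|^2+d+O(r)\big).
\]
Now $|\nabla r|^2\ge\frac12$ if $|x|\ge r_1$, and $r\le\sqrt2\,r_1$ otherwise. For small $r$ we conclude that
\begin{equation}\label{eq:gbar}
\bar g\le-c_1r^{\ell-1}+Cr_1^{\ell-1},\qquad c_1>0 .
\end{equation}

\step{Step 3: Choice of $m$} With $\varrho=|v|$, define a radial function $m_*$ by $m_*(x,0)=0$ and
\[
\partial_\varrho m_*=\frac1{\varrho^{d-1}\M(\varrho)}\int_\varrho^\infty\big(g(x,t)-\bar g(x)\big)\,\M(t)\,t^{d-1}\,dt .
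\]
It is a smooth solution of $\sL^*m_*=\bar g-g$. Fix $\gamma'\in(1,\gamma)$. For large $\varrho$ and $t\ge\varrho$, we have $\M(t)\le\M(\varrho)(\varrho/t)^{d+\gamma'}$. Hence $|\gx^i\partial_\varrho m_*|\lesssim r^{\ell-3-3i}\jb v^2$. Differentiating the equation for $m_*$ repeatedly gives $m_*\in S(\ell-3,3)$.

We take
\[
m=r+m_*+\eta\,r^{\ell-1}\jb v^k,
\]
so that $m-r\in S(\ell-3,k)$. By \eqref{eq:hilbert},
\[
\cA\hat m=\bar g+\eta\,r^{\ell-1}\sL^*\jb v^k+\mathcal E,\qquad\mathcal E=\Pi\sT\sR\sT(m-r)+\sD\sR\sD\sR\sT m .
\]
By \eqref{eq:map}, $\mathcal E\in S(2\ell-9,k+1+6\beta)$.

On $\Omega$, condition \eqref{eq:kl} gives $r^{\ell-8}\jb v^{3+6\beta}\le r$. So $|\mathcal E|\lesssim r^\ell\jb v^{k-2}$ there. Since $k<\gamma+2$, we also have $\sL^*\jb v^k\le C_2-c_2\jb v^{k-2}$ with $c_2>0$. Choose $\eta=c_1/(2C_2)$, and then $r_0$ small enough to absorb $\mathcal E$. With \eqref{eq:gbar}, this proves the second inequality in \eqref{eq:lyap}.

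Finally, \eqref{eq:map} gives $\hat m-m\in S(\ell,0)+S(2\ell-6,k+4\beta)$. Both this function and $m_*$ are $O(r^2)$ on $\Omega$, which proves the first inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:trap}}

\step{Step 1: A test function} Let $\chi=\chi_0(x/r_0)$, where $\chi_0\in C_c^\infty(B(0,2))$ is non-negative and equals one on $B(0,1)$. Since $|U_*|\lesssim r^2$ and $|\nabla U_*|\lesssim r^{-1}$, we have $\|\chi U_*\|_{C^s}\lesssim r_0^{2-3s}$, uniformly in $r_1\le r_0$. Fix $r_0$ so small that $\overline B(0,2r_0)\subset B$ and $\|\chi U_*\|_{C^s}\le\eps/2$. Put $a=\chi\lambda^{-1}a_\vartheta$. From now on $\cA$ denotes $\cL^*_{V+\chi U_*}+a\DS$, which agrees with the previous operator on $\Omega$.

Let $t_0=\frac13\min(r_0,\eta)$ and $r_1<t_0/8$. For small $r_0$, \eqref{eq:lyap} gives $\hat m>0$ on $\Omega$ and $\hat m>t_0$ on $\partial\Omega$. It also gives $\hat m\le t_0/2$ on the open set
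\[
\mathcal O_0=\{t_0/8<|x|<t_0/4,\ |v|<1\}\subset\Omega .
\]
Therefore $\phi=(t_0-\hat m)_+^3$, extended by zero outside $\Omega$, belongs to $C_c^2$. By convexity, $\cA\phi\ge-3(t_0-\hat m)_+^2\cA\hat m$. Hence, for some $c'>0$ independent of $r_1$,
\begin{equation}\label{eq:sub}
\cA\phi\ge c'\1_{\mathcal O_0}-Cr_1^{\ell-1}.
\end{equation}

By Lemma~\ref{lem:lyap}, $a\DS\phi=O(|v|)$ near $v=0$. The functions $a_0$ and $\tilde a$ are attainable. So there is $a'\le a$ of the form \eqref{eq:finite} such that
\[
|(a-a')\DS\phi|\le r_1\ \text{ everywhere},\qquad|a-a'|\le r_1\ \text{ for }r_1\le|v|\le1/r_1 .
\]

\step{Step 2: Passage to the limit} Suppose that the proposition fails. Apply Proposition~\ref{prop:hom} to the potential $V+\chi U_*$ and the coefficient $a'$. For small $\delta$, we have $\|\chi U_*+U_\delta\|_{C^s}\le\eps$. So there are local states of $V+\chi U_*+U_\delta$ on $D$ with mass more than $\eps$ on $\cK$.

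Letting $\delta\to0$, we obtain $f_{r_1}\ge0$ with $\int f_{r_1}\le1$ and $\int_\cK f_{r_1}\ge\eps$. It annihilates the image of $C_c^2(D\times\Rd)$ under $\cL^*_{V+\chi U_*}+a'\DS$. Testing with $\phi$ and using \eqref{eq:sub},
\[
c'\int_{\mathcal O_0}f_{r_1}\le Cr_1^{\ell-1}+r_1 .
\]
As $r_1\to0$, a subsequence converges weakly-$*$ to a measure $f\ge0$ with $f(\cK)\ge\eps$ and $f(\mathcal O_0)=0$.

On $\mathcal O=(D\setminus\{0\})\times(\Rd\setminus\{0\})$, the coefficients $\nabla(\chi U_*)$ and $a'$ converge locally uniformly to smooth functions. Thus $f$ solves on $\mathcal O$ an equation of the type considered in Theorem~\ref{thm:hypo}. Since $d\ge2$, any two points of $\mathcal O$ are joined inside $\mathcal O$ by a curve $(x(t),\dot x(t))$. As $f$ vanishes on $\mathcal O_0$, it vanishes on all of $\mathcal O$.

On $(D\setminus\overline B)\times\Rd$, we have $\cL_Vf=0$. So $f$ is smooth there, including at $v=0$, and hence zero. This contradicts $f(\cK)\ge\eps$. \qed

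\section{Proofs of Theorem~\ref{thm:rigid} and Theorem~\ref{thm:flex}}\label{sec:proofs}

\step{Proof of Theorem~\ref{thm:rigid}} Let $\chi\in C_c^\infty(\Rd)$ equal one near the origin. The functions $\chi(\cdot/n)U$ are bounded in $C^s$ by $C\|U\|_{C^s}$. By Proposition~\ref{prop:tight}(b), their steady states are tight, and any weak limit is a steady state for $V+U$. Theorem~\ref{thm:markov} completes the proof of (1). The argument also shows that $(G_{V+U})$ is tight when $U$ ranges over any family of smooth functions that is bounded in $C^s$.

Now let $\|U_n\|_{C^s}\to0$ and $G_n=G_{V+U_n}$. Apply Proposition~\ref{prop:local} to cut-offs of $U_n$. Together with tightness, it shows that $(G_n)$ is relatively compact in $L^1$. For $\phi\in C_c^\infty$, put $\rho_n=\int G_n\gv\phi\,dv$. Proposition~\ref{prop:local} and Lemma~\ref{lem:av} give
\[
\|\rho_n\|_{L^1}\lesssim1,\qquad\|\rho_n^y-\rho_n\|_{L^1}\lesssim|y|^{3/7}.
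\]
By \eqref{eq:dual},
\[
\int G_n\,\cL_V^*\phi=\int\rho_n\cdot\nabla U_n\longrightarrow0 .
\]
Every limit point of $(G_n)$ is therefore $G_V$, which proves (2). \qed

\step{Proof of Theorem~\ref{thm:flex}\,(1)} For $j\ge1$, let $B_j=B(4je_1,\frac12)$ and $D_j=\Rd\setminus\bigcup_{i\ne j}\overline B_i$. The set $D_j$ is open and connected. Let $\cK=\overline B(0,1)\times\overline B(0,1)$, and let $\eps_j$ be the smaller of $1/j$ and the minimum of $\omega$ on $\overline B(4je_1,2)$.

Proposition~\ref{prop:trap}, applied with $D_j$, $B_j$, $\cK$ and $\eps_j$, gives $U_j\in C_c^\infty(B_j)$. The sum $U=\sum_jU_j$ is smooth and satisfies the required bound, because a unit ball meets at most one $B_j$.

A steady state $G$ for $V+U$ would restrict to a local state of $V+U_j$ on $D_j$. Hence $\int_\cK G\le1/j$ for all $j$, and $G$ would vanish on an open set. By Theorem~\ref{thm:hypo} it would vanish identically, which is absurd. \qed

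\step{Proof of Theorem~\ref{thm:flex}\,(2)} By density, we may assume that $\rho_*=\sum_{i=1}^Ip_i\delta_{x_i}$, where the points $x_i$ are at mutual distances at least $3r_*$, with $0<r_*\le1$. Fix $\eps\in(0,\frac13)$. All perturbations below are bounded by $1$ and supported in $\bigcup_iB(x_i,r_*)$. By Proposition~\ref{prop:tight}(a), their steady states have mass at most $\eps$ outside a fixed compact set $\cK_0$.

If the perturbation vanishes on $B(x_j,2r_*)$, Proposition~\ref{prop:local} bounds the steady state in $L^2(\cK_0\cap\{|x-x_j|\le r_*\})$. We can thus fix $\eta<\min(\eps,r_*)$ such that, in this case, its mass on $\cK_0\cap\{|x-x_j|<\eta\}$ is at most $\eps/I$.

For each $i$, apply Proposition~\ref{prop:trap} with tolerance $\eps/I$ and
\[
B=B(x_i,\eta/2),\qquad D=\Rd\setminus\bigcup_{j\ne i}\overline B(x_j,\eta/2),\qquad\cK=\cK_0\setminus\bigcup_j\{|x-x_j|<\eta\}.
\]
Call the resulting perturbation $U_i$. Let
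\[
\Sigma=\{t\in[0,1]^I:\max_it_i=1\}.
\]
The map $t\mapsto t/\sum_it_i$ identifies $\Sigma$ with a simplex whose facets are the sets $\{t_i=0\}$. For $t\in\Sigma$, put
\[
U_t=\sum_it_iU_i,\qquad m_i(t)=G_{V+U_t}\big(B(x_i,\eta)\times\Rd\big).
\]
Then $\|U_t\|_{C^s}\le\eps$. By tightness and uniqueness, the functions $m_i$ are continuous.

For each $t\in\Sigma$ some $t_i$ equals one, so $G_{V+U_t}(\cK)\le\eps$. By the choice of $\cK_0$ and $\eta$,
\[
\sum_{i:\,t_i>0}m_i(t)\ge1-3\eps .
\]
Hence every $t\in\Sigma$ belongs to one of the closed sets $C_i=\{m_i\ge(1-3\eps)p_i\}$ with $t_i>0$. By the Knaster-Kuratowski-Mazurkiewicz lemma \cite{KKM}, closed subsets of a simplex with this property have a common point $t$. For this $t$, the spatial density of $G_{V+U_t}$ is within $O(\eps)$ of $\rho_*$ in the bounded Lipschitz distance. Letting $\eps\to0$ ends the proof. \qed

\appendix
\section{Reminder on hypoelliptic diffusions}\label{sec:app}

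The first statement combines H\"ormander's theorem \cite{Ho} with the strong maximum principle \cite{Bony,SV}.

\begin{thm}\label{thm:hypo}
On an open set $\mathcal O\subset\R^{2d}$, let
\[
\mathcal Q=\pm v\cdot\gx+A:\gv^2+b\cdot\gv+c
\]
have smooth coefficients, with $A$ positive definite. Every distribution $f$ such that $\mathcal Qf$ is smooth is itself smooth.

Suppose moreover that any two points of $\mathcal O$ can be joined, in either order, by a smooth curve $t\mapsto(x(t),\dot x(t))$ inside $\mathcal O$. Then a non-negative solution of $\mathcal Qf=0$ is either positive everywhere or identically zero.
\end{thm}

If $V$ is smooth and bounded below, then $\cL_V^*$ generates the diffusion
\[
dx_t=v_t\,dt,\qquad dv_t=-\nabla V(x_t)\,dt-\nabla W(v_t)\,dt+\sqrt2\,d\mathsf B_t .
\]
It does not explode, because $\cL_V^*(|v|^2/2+V)$ is bounded above. It is strong Feller and irreducible. Its laws are the solutions of \eqref{eq:KFP} considered in this paper. The next statement gathers Echeverr\'ia's criterion \cite{Ec}, Doob's theorem \cite{DZ} and the Foster-Lyapunov criterion \cite{MT}.

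\begin{thm}\label{thm:markov}
Let $V$ be smooth and bounded below. The steady states of \eqref{eq:KFP} are the invariant probability measures of this diffusion, and there is at most one. If it exists, it is smooth and positive, and the law of the diffusion converges to it in total variation for every initial law.

It exists whenever a smooth function $m$, tending to $+\infty$ at infinity, satisfies $\cL_V^*m\le C\1_\cK-\kappa$ for a compact set $\cK$ and constants $C,\kappa>0$.
\end{thm}

\begin{thebibliography}{99}

\bibitem{Al} G.~Allaire. Homogenization and two-scale convergence. \emph{SIAM J. Math. Anal.}, 23, 1992.

\bibitem{BCK} V.~M. Biryukov, Y.~A. Chesnokov, and V.~I. Kotov. \emph{Crystal Channeling and Its Application at High-Energy Accelerators}. Springer, 1997.

\bibitem{Bony} J.-M. Bony. Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier}, 19, 1969.

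\bibitem{Bo} F.~Bouchut. Hypoelliptic regularity in kinetic equations. \emph{J. Math. Pures Appl.}, 81, 2002.

\bibitem{BD} F.~Bouchut and L.~Desvillettes. Averaging lemmas without time Fourier transform and application to discretized kinetic equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 129, 1999.

\bibitem{BZ} \'E.~Bouin and L.~Ziviani. Convergence to a non-explicit steady state in non-factorized kinetic Fokker-Planck equations with (very) weak velocity confinements. arXiv:2510.12331.

\bibitem{Bu} M.~B\"uttiker. Transport as a consequence of state-dependent diffusion. \emph{Z. Phys. B}, 68, 1987.

\bibitem{Cao} C.~Cao. The kinetic Fokker-Planck equation with general force. \emph{J. Evol. Equ.}, 21, 2021.

\bibitem{CHZ} Z.~Chen, Z.~Hao, and X.~Zhang. Kinetic SDEs with subcritical distributional drifts. arXiv:2508.12234.

\bibitem{CR} Z.~Chen and C.~Ren. Kinetic Fokker-Planck equations with drifts in a supercritical range. arXiv:2609.02385.

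\bibitem{DZ} G.~Da~Prato and J.~Zabczyk. \emph{Ergodicity for Infinite Dimensional Systems}. Cambridge University Press, 1996.

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan. On a variational formula for the principal eigenvalue for operators with maximum principle. \emph{Proc. Nat. Acad. Sci. USA}, 72, 1975.

\bibitem{DGL} D.~D\"urr, S.~Goldstein, and J.~L. Lebowitz. Asymptotic motion of a classical particle in a random potential in two dimensions: Landau model. \emph{Comm. Math. Phys.}, 113, 1987.

\bibitem{Ec} P.~Echeverr\'ia. A criterion for invariant measures of Markov processes. \emph{Z. Wahrsch. Verw. Gebiete}, 61, 1982.

\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot, and A.~F. Vasseur. Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 19, 2019.

\bibitem{GLPS} F.~Golse, P.-L. Lions, B.~Perthame, and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.}, 76, 1988.

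\bibitem{HM} D.~P. Herzog and J.~C. Mattingly. Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials. \emph{Comm. Pure Appl. Math.}, 72, 2019.

\bibitem{HS} R.~Holley and D.~Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Stat. Phys.}, 46, 1987.

\bibitem{Ho} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119, 1967.

\bibitem{KP} H.~Kesten and G.~C. Papanicolaou. A limit theorem for stochastic acceleration. \emph{Comm. Math. Phys.}, 78, 1980.

\bibitem{KKM} B.~Knaster, C.~Kuratowski, and S.~Mazurkiewicz. Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe. \emph{Fund. Math.}, 14, 1929.

\bibitem{La} R.~Landauer. Motion out of noisy states. \emph{J. Stat. Phys.}, 53, 1988.

\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. Stability of Markovian processes III: Foster-Lyapunov criteria for continuous-time processes. \emph{Adv. Appl. Probab.}, 25, 1993.

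\bibitem{Ng} G.~Nguetseng. A general convergence result for a functional related to the theory of homogenization. \emph{SIAM J. Math. Anal.}, 20, 1989.

\bibitem{Sa} A.~Sarracino. Time asymmetry of the Kramers equation with nonlinear friction: fluctuation-dissipation relation and ratchet effect. \emph{Phys. Rev. E}, 88, 2013. arXiv:1311.0638.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol.~III}, 1972.

\end{thebibliography}

\end{document}
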